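\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Short proofs for words avoiding repetitions\\ in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kao, Rampersad, Shallit, and Silva associated with every paperfolding word
three words, over $4$, $3$, and $2$ letters, whose arithmetic subsequences of
odd difference avoid, respectively, squares, overlaps, and squares of period
at least $3$. We prove these three theorems, for the same words, directly from
the definitions. One observation about residue classes excludes all periods
divisible by $2$ (by $8$ for the binary word), and the remaining periods are
excluded by looking at positions modulo $2$, $4$, and $8$, respectively. The
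proofs need no earlier result on paperfolding words and no computer
verification.
\end{abstract}

\section{Introduction}

Three letters suffice to build an infinite word without squares, as Thue
\cite{Thu06} showed in 1906. Two letters suffice if only the squares $xx$ with
$|x| \geq 3$ are prohibited, by a theorem of Entringer, Jackson, and Schatz
\cite{EJS74}. Carpi \cite{Car88} found that with four letters one can keep
squares out of every arithmetic subsequence of odd difference at once. More
recent work on squarefree arithmetic subsequences \cite{CHOR19,DOR26} has
concentrated on ternary words and one or two prescribed differences.

Kao, Rampersad, Shallit, and Silva \cite{KRSS08} recognized Carpi's word as a
recoding of the ordinary paperfolding word, and proved that any paperfolding
word can be used in its place. From the resulting $4$-letter words they
obtained ternary words with no overlaps, and binary words with no squares $xx$
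with $|x| \geq 3$, in progressions of odd difference. These are Theorems~11,
14, and~15 in the arXiv version of their paper, and Theorems~\ref{four},
\ref{three}, and~\ref{two} below.

Their proof of the first theorem has two main ingredients. One is the
classification of squares in paperfolding words, due to Prodinger and Urbanek
\cite{PU79} for the ordinary word and to Allouche and Bousquet-M\'elou
\cite{AB94} in general. It is reproved in \cite{KRSS08} with the help of a
synchronization lemma of Allouche \cite{All92}; facts of this kind can now also
be checked by machine \cite{GMSS15}. The other is the description of the
arithmetic subsequences of paperfolding words by Avgustinovich, Fon-Der-Flaass,
and Frid \cite{AFF03}. The second and third theorems are then deduced from the
first by pulling a square back through a morphism. For the binary words this
requires, in addition, a description of all the arithmetic subsequences of odd
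difference and a lemma with five cases, one of them settled by computer.

Here we dispense with all of these steps. We never determine what an arithmetic
subsequence looks like, and we never pull a square back. Instead we point to a
residue class that a supposed square must meet, and on which its two halves
cannot agree.

The three constructions are those of \cite{KRSS08}. We also claim no novelty
for the idea behind Lemma~\ref{key}, which is to choose a position according to
the power of $2$ dividing the period. That device is familiar for Toeplitz
words, and as we recall it, Carpi's construction likewise rests on the power of
a prime dividing the index (we have not been able to consult his proof). Our
contribution is to state the idea in a form that applies directly to all three
families, and to give short arguments for the periods that it leaves over.

\section{Definitions and notation}

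Positions in an infinite word ${\bf w} = w_1w_2w_3\cdots$ are numbered from
$1$; in \cite{KRSS08} they are numbered from $0$. We say that a finite word
$u = u_0u_1\cdots u_{\ell-1}$ occurs in ${\bf w}$ \emph{in an arithmetic
progression of difference $d$} if
\[
u = w_s w_{s+d} \cdots w_{s+(\ell-1)d}
\]
for some $s \geq 1$. The integers $s, s+d, \ldots, s+(\ell-1)d$ are then the
\emph{positions} of $u$. When $d = 1$ we call $u$ a \emph{subword}.

The word $u$ has \emph{period} $p \geq 1$ if $u_i = u_{i+p}$ for
$0 \leq i < \ell-p$; the period need not be minimal. Such a word is an
\emph{$(\ell/p)$-power}. It is a \emph{square} of period $p$ if $\ell = 2p$, an
\emph{overlap} if $\ell > 2p$, a \emph{cube} if $\ell = 3p$, and a
\emph{$3^+$-power} if $\ell > 3p$. A word \emph{avoids $r$-powers} if none of
its subwords is a $q$-power with $q \geq r$.

Throughout, the difference $d$ is odd. We use two immediate facts about an
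occurrence of $u$.
\begin{itemize}
\item[(A)] Any $2^k$ successive positions of $u$ represent all the residues
modulo $2^k$.
\item[(B)] If $u$ has period $p$ and length at least $2p$, then for each
position $n$ of $u$, at least one of $n-pd$ and $n+pd$ is a position of $u$
carrying the same letter as $n$.
\end{itemize}

\section{Paperfolding words}

A word \emph{alternates} if it is $ababab\cdots$ for two distinct letters $a$
and $b$. A residue class \emph{alternates} in ${\bf w}$ if the letters at its
positions, read in order, form an alternating word.

A word ${\bf f}$ over two letters is a \emph{paperfolding word} if the class
$2^j$ modulo $2^{j+1}$ alternates in ${\bf f}$ for every $j \geq 0$. This is
the usual recursive definition written out: $f_1f_3f_5\cdots$ alternates, and
$f_2f_4f_6\cdots$ is again a paperfolding word. The classes partition the
positive integers and the first letter of each can be chosen freely, so there
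are uncountably many such words.

Note that if $w_M w_{2M} w_{3M}\cdots$ is a paperfolding word, then ${\bf w}$
has an alternating class modulo each of $2M, 4M, 8M, \ldots$.

\begin{lemma}
\label{key}
If some class modulo $2^k$ alternates in ${\bf w}$, then no square whose period
is an odd multiple of $2^k$ occurs in ${\bf w}$ in an arithmetic progression of
odd difference.
\end{lemma}

\begin{proof}
Suppose one does, with period $p$ and difference $d$. By (A), the first half of
the square has a position $n$ in the alternating class. Since $pd$ is an odd
multiple of $2^k$, the position $n+pd$ lies an odd number of steps further
along that class. Hence $w_n \neq w_{n+pd}$, a contradiction.
\end{proof}

\section{Avoiding squares and overlaps}

Let ${\bf g}$ be any paperfolding word over $\{1,4\}$, and put
\[
{\bf v} = 2\,g_1\,3\,g_2\,2\,g_3\,3\,g_4\cdots.
\]
These are exactly the $4$-letter words of \cite{KRSS08}, where they are
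obtained by overwriting the odd positions of a paperfolding word with
$2323\cdots$. For every $j \geq 0$, the class $2^j$ modulo $2^{j+1}$ alternates
in ${\bf v}$.

\begin{theorem}[Kao, Rampersad, Shallit, and Silva]
\label{four}
No square occurs in ${\bf v}$ in an arithmetic progression of odd difference.
On the other hand, there is no real $r < 2$ such that ${\bf v}$ avoids
$r$-powers.
\end{theorem}

\begin{proof}
Lemma~\ref{key} excludes even periods. Odd periods are excluded by (B), since
positions of opposite parity carry different letters.

For the second statement, let $p \geq 2$ be a power of $2$. The letters
$v_p, v_{2p}, v_{3p}$ lie in $\{1,4\}$ and $v_p \neq v_{3p}$, so
$v_m = v_{m+p}$ for some $m \in \{p,2p\}$. If $0 < |n-m| < p/2$, then $n$ is an
odd multiple of some $2^j \leq p/4$. Thus $n+p$ lies an even number of steps
further along the class $2^j$ modulo $2^{j+1}$, and again $v_n = v_{n+p}$. The
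subword $v_{m-p/2+1}\cdots v_{m+3p/2-1}$ therefore has period $p$ and length
$2p-1$. It is a $(2-1/p)$-power, and $p$ can be arbitrarily large.
\end{proof}

For the ternary result, apply to ${\bf v}$ the morphism $1 \to 00$, $2 \to 11$,
$3 \to 12$, $4 \to 02$. The image has the form
\[
{\bf t} = \prod_{j \geq 1} (1\,a_j\,0\,b_j),
\]
where $a_1a_2\cdots = 1212\cdots$ and $b_1b_2\cdots$ is a paperfolding word
over $\{0,2\}$.

\begin{theorem}[Kao, Rampersad, Shallit, and Silva]
\label{three}
No overlap, and no square of period at least $2$, occurs in the ternary word
${\bf t}$ in an arithmetic progression of odd difference.
\end{theorem}

\begin{proof}
Let $u$ occur with odd difference $d$, period $p$, and length $\ell \geq 2p$.
We must show that $\ell = 2$. The word ${\bf t}$ has alternating classes modulo
$2$ (the odd positions), modulo $4$ (the $a_j$), and modulo $8, 16, \ldots$
(among the $b_j$). So $p$ is odd by Lemma~\ref{key}.

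The letter $2$ appears only at even positions, so by (B) it does not appear in
$u$. The letters of $u$ are thus $1,1,0,0$ at positions congruent to $1,2,3,0$
modulo $4$, respectively. In this pattern a shift by $1$ preserves the letter
only at odd positions, and a shift by $-1$ only at even positions. As
$pd \equiv \pm 1 \pmod 4$, we cannot have both $u_0 = u_p$ and $u_1 = u_{p+1}$.
Hence $2p \leq \ell \leq p+1$, which gives $p = 1$ and $\ell = 2$.
\end{proof}

Lemma~\ref{key} also yields Corollary~9 of \cite{KRSS08}, which was derived
there from \cite{AB94,AFF03}. We use it only in Section~\ref{higher}.

\begin{corollary}
\label{cubes}
No $3^+$-power occurs in a paperfolding word in an arithmetic progression of
odd difference.
\end{corollary}

\begin{proof}
Suppose $u$ is such a power, with period $p$. By Lemma~\ref{key}, $u$ contains
no square of even period. So $p$ is odd, and $p \neq 1$ because $aaaa$ is a
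square of period $2$. We have $u_i \neq u_{i+2}$ whenever these two letters
come from odd positions. A pair $u_i, u_{i+2}$ from even positions can be moved
$p$ places to the left or to the right within $u$, giving an equal pair from
odd positions. So $u_i \neq u_{i+2}$ throughout. Being binary, $u$ has period
$4$, and since $|u| > 9$ it contains a square of period $4$, a contradiction.
\end{proof}

\section{Avoiding large squares over two letters}

Now apply to ${\bf v}$ the morphism $1 \to 0110$, $2 \to 0101$, $3 \to 0001$,
$4 \to 0111$. The image has the form
\[
{\bf z} = \prod_{j \geq 1} (0\,a_j\,0\,1\,0\,1\,1\,b_j),
\]
where this time $a_1a_2\cdots = 1010\cdots$ and $b_1b_2\cdots$ is a
paperfolding word over $\{0,1\}$.

\begin{theorem}[Kao, Rampersad, Shallit, and Silva]
\label{two}
No square of period at least $3$ occurs in the binary word ${\bf z}$ in an
arithmetic progression of odd difference.
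\end{theorem}

\begin{proof}
Suppose a square of period $p \geq 3$ occurs with odd difference $d$. The word
${\bf z}$ has alternating classes modulo $8$ (the $a_j$) and modulo
$16, 32, \ldots$ (among the $b_j$). So $pd \not\equiv 0 \pmod 8$ by
Lemma~\ref{key}. From here on we work modulo $8$ and use only the six classes
on which ${\bf z}$ is constant:
\[
z_n = 0 \quad\text{for } n \equiv 1,3,5,
\qquad\qquad
z_n = 1 \quad\text{for } n \equiv 4,6,7.
\]
By (B), if a class $r$ carries one letter and both classes $r \pm pd$ carry the
other, then the square has no position in the class $r$.

Case 1: $p$ even. Both $7+pd$ and $7-pd$ are among $1,3,5$, so the square
misses the class $7$. Its length is at least $8$, so this contradicts (A).

Case 2: $p$ odd. The progressions
\[
3,4,5,6 \qquad\text{and}\qquad 3,6,1,4,
\]
of differences $1$ and $3$ modulo $8$, both spell $0101$. One of them has
difference $\pm pd$, and the square misses both of its middle terms. Thus the
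square misses two classes that differ by $\pm pd$. If $p \geq 5$ this
contradicts (A). If $p = 3$, the positions $s, s+d, \ldots, s+5d$ miss only the
classes $s+6d$ and $s+7d$. Then $3d \equiv \pm d \pmod 8$, which is false for
odd $d$.
\end{proof}

\section{Avoiding repetitions in two dimensions}
\label{higher}

For completeness we recall how Carpi's product construction \cite{Car88} turns
these results into labelings of the lattice. A \emph{line} of an array
$(w_{m,n})_{m,n \geq 1}$ is a word $(w_{m+id,\,n+ie})_{i \geq 0}$, where $d$
and $e$ are coprime non-negative integers. Part (a) below is due to Carpi, and
the other parts are from \cite{KRSS08}.

\begin{corollary}
There are arrays
\begin{itemize}
\item[(a)] over $16$ letters, with no square in any line;
\item[(b)] over $9$ letters, with no overlap in any line;
\item[(c)] over $4$ letters, with no $3^+$-power in any line;
\item[(d)] over $4$ letters, with no square of period at least $3$ in any line.
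\end{itemize}
\end{corollary}

\begin{proof}
Put $w_{m,n} = (x_m,x_n)$, where ${\bf x}$ is the word of Theorem~\ref{four},
Theorem~\ref{three}, Corollary~\ref{cubes}, or Theorem~\ref{two}, respectively.
For any line, one of $d$ and $e$ is odd. Projection onto the corresponding
coordinate takes a repetition in the line to one of the same length and period,
occurring in ${\bf x}$ in an arithmetic progression of odd difference.
\end{proof}

\end{document}
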